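\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\h}{\mathbf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
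\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\setlist{topsep=4pt,itemsep=3pt}
\allowdisplaybreaks[2]

\title{Optimal Local Linearization and Exact Remainders for the\\
Nonlinear Stochastic Heat Equation with Spatially Rough Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$
\partial_tu=\partial_x^2u+\sigma(u)\dot W,\qquad t>0,\ x\in\R,
$$
with a Lipschitz coefficient $\sigma$ and a noise that is white in time and has spatial Hurst index $H\in(1/4,1/2)$. Qian, Tong, Wang and Xiao recently showed that an increment of $u$ equals $\sigma(u)$ times the increment of the additive solution, up to a remainder. Their remainder exponents are below $1/2$ in space and below $1/4$ in time.

We find the exact order of this remainder. Over a space--time increment of parabolic length $r$, its moments are $O(r^{2H})$, which gives the exponents $2H$ in space and $H$ in time. After division by $r^{2H}$, it converges in law to $\sigma\sigma'(u)$ times an independent, nondegenerate element of the inhomogeneous second Wiener chaos. Its almost sure uniform modulus is $r^{2H}\log(1/r)$. These results need no assumption beyond those under which the solution is constructed. For $\sigma\in C^1$ we also identify the constant in the modulus.
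\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the nonlinear stochastic heat equation
\begin{equation}\label{eq:SHE}
\partial_tu(t,x)=\partial_x^2u(t,x)+\sigma(u(t,x))\dot W(t,x),\qquad t>0,\ x\in\R,
\end{equation}
started from $u_0$. Here $\dot W=\partial_t\partial_xW$, the field $W$ is centered Gaussian with
$$
\E[W(t,x)W(s,y)]=\tfrac12(s\wedge t)\bigl(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\bigr),
$$
and $H\in(1/4,1/2)$. The equation was solved by Balan et al.~\cite{BJQ} for affine $\sigma$, and by Hu et al.~\cite{HHLNT} when $\sigma$ and $\sigma'$ are Lipschitz and $\sigma(0)=0$. Hu and Wang~\cite{HW} constructed weak solutions in a weighted space for every Lipschitz $\sigma$. Gerencs\'er~\cite{Ger} gave another approach on the torus.

Let $U$ solve \eqref{eq:SHE} with $\sigma\equiv1$, $u_0=0$ and the same noise. For points $z=(t,x)$ and $z'=(t',x')$, put
$$
d(z,z')=\max\{|t-t'|^{1/2},|x-x'|\},\qquad \delta f(z,z')=f(z')-f(z).
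$$
Local linearization is the assertion that the remainder
\begin{equation}\label{eq:R}
R(z,z')=\delta u(z,z')-\sigma(u(z))\,\delta U(z,z')
\end{equation}
is much smaller than $\delta U(z,z')$, which has order $d(z,z')^H$. For space--time white noise it was proved by Khoshnevisan et al.~\cite{KSXZ} in time, by Foondun et al.~\cite{FKM} in space, and by Hu and Lee~\cite{HL} jointly. Hairer and Pardoux~\cite{HP} obtained nearly sharp bounds for white noise and smooth $\sigma$.

For rough noise, Qian, Wang, Wang and Xiao~\cite{QWWX} treated temporal increments in the setting of \cite{HHLNT}, and raised the spatial and space--time cases as a problem. The closest work to ours is that of Qian, Tong, Wang and Xiao~\cite{QTWX}, which treats each of the two directions in the setting of \cite{HW}. We use the same setting.

Let $\lambda(x)=c_H(1+x^2)^{H-1}$, normalized to have integral one, and write $L^q_\lambda$ for $L^q$ with respect to $\lambda(x)\dd x$. The space $\mathcal Z^q_{\lambda,T}$ consists of the random fields $f$ for which
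$$
\sup_{t\le T}\|f(t)\|_{L^q_\lambda(\Omega\times\R)}
+\sup_{t\le T}\Bigl(\int_\R\|f(t,\cdot+h)-f(t)\|^2_{L^q_\lambda(\Omega\times\R)}|h|^{2H-2}\dd h\Bigr)^{1/2}<\infty,
$$
and $\mathcal Z^q_{\lambda,0}$ is its time-independent version.

\begin{condition}\label{cond:A}
The function $\sigma$ is Lipschitz, with constant $L_\sigma$. The datum $u_0$ is $\F_0$-measurable, and $u_0\in\mathcal Z^q_{\lambda,0}$ for some $q>6/(4H-1)$.
\end{condition}

Under this condition, \eqref{eq:SHE} has a weak solution in $\mathcal Z^q_{\lambda,T}$; see \cite[Theorem~1.5]{HW} and \cite[Proposition~2.4]{QTWX}. As in \cite{QTWX}, $u$ denotes any mild solution, on some filtered probability space, that lies in $\mathcal Z^q_{\lambda,T}$ for all $T$ and is continuous on $(0,\infty)\times\R$. Uniqueness is never used.

The main result of \cite{QTWX}, its Theorem~1.2, assumes in addition that $q>4(1-H)/(1-2H)$ and $p\le q/2$. It bounds $\lambda(x)^{1/q}\|R\|_p$ by $C|x-x'|^{H+\eta}$ for spatial increments and by $C|t-t'|^{H/2+\eta'}$ for temporal ones. The admissible gains are
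$$
\eta<\min\{H(1-H),\tfrac12-H\},\qquad \eta'<\delta_t(q),
$$
with an explicit $\delta_t(q)<\frac14-\frac H2$. Both gains vanish as $H\uparrow1/2$. The temporal exponent of \cite{QWWX} is also below $1/4$.

We obtain the gains $\eta=H$ and $\eta'=H/2$, without the additional assumptions. Set
$$
\Theta(x)=1+\Bigl(\int_\R\lambda(y-x)|u_0(y)|^q\dd y\Bigr)^{1/q}.
$$

\begin{theorem}\label{thm:main}
Assume Condition~\ref{cond:A}. Fix $0<T_0<T<\infty$ and $1\le p<\infty$. For all $z,z'\in[T_0,T]\times\R$ with $d(z,z')\le1$,
\begin{equation}\label{eq:main}
\E\bigl[|R(z,z')|^p\bigm|\F_0\bigr]^{1/p}\le C\,\Theta(x)\,d(z,z')^{2H}\quad\text{a.s.},
\end{equation}
where $C$ depends only on $H,q,p,T_0,T,|\sigma(0)|$ and $L_\sigma$. In particular, if $p\le q$, then
\begin{equation}\label{eq:main2}
\lambda(x)^{1/q}\|R(z,z')\|_p\le C'\bigl(|t-t'|^{H}+|x-x'|^{2H}\bigr),
\end{equation}
with $C'$ independent of $z$ and $z'$.
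\end{theorem}

For deterministic $u_0$, \eqref{eq:main2} therefore holds for every $p$. If $u_0$ is also bounded, the weight can be dropped.

To see that the exponent is optimal, we compute the leading term of $R$. Let $V$ solve $\partial_tV=\partial_x^2V+U\dot W$ with $V(0,\cdot)=0$, and define
$$
\XX(z,z')=\delta V(z,z')-U(z)\,\delta U(z,z'),\qquad b(z)=\sigma(u(z))\sigma'(u(z)).
$$
We set $\sigma'=0$ wherever $\sigma$ is not differentiable. For $\h=(h_1,h_2)\in\R^2$ write $r\cdot\h=(r^2h_1,rh_2)$. By Lemma~\ref{lem:Y} below, $r^{-2H}\XX(z,z+r\cdot\h)$ converges in law, as $r\downarrow0$, to
$$
\YY(\h)=\tfrac12\varrho(\h)^2+\sum_j\alpha_j(\h)(\xi_j^2-1).
$$
The $\xi_j$ are independent standard normal variables, the $\alpha_j(\h)$ are the eigenvalues of an explicit Hilbert--Schmidt operator, and
\begin{equation}\label{eq:rho}
\varrho(\h)^2=c_{1,1}\int_\R\frac{1-e^{-|h_1|\xi^2}\cos(h_2\xi)}{|\xi|^{1+2H}}\dd\xi,
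\qquad c_{1,1}=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
\end{equation}
In particular, $\varrho(0,1)^2=1/2$ and $\varrho(1,0)^2=\gamma_H^2:=\Gamma(2H)/\Gamma(H)$.

\begin{theorem}\label{thm:second}
Assume Condition~\ref{cond:A}. Fix $z\in(0,\infty)\times\R$ and $1\le p\le q$.
\begin{itemize}
\item[(i)] As $z'\to z$, we have $\|R(z,z')-b(z)\XX(z,z')\|_p=o(d(z,z')^{2H})$.
\item[(ii)] Let $\h\ne0$, and take $\YY(\h)$ independent of $b(z)$. As $r\downarrow0$, the variable $r^{-2H}R(z,z+r\cdot\h)$ converges in law to $b(z)\YY(\h)$, and
$$
\lim_{r\downarrow0}\frac{\|R(z,z+r\cdot\h)\|_p}{r^{2H}}=\|b(z)\|_p\,\|\YY(\h)\|_p\ge\tfrac12\varrho(\h)^2\,\|b(z)\|_p.
$$
\end{itemize}
\end{theorem}

Thus the rate $r^{2H}$ is attained, in every direction, if and only if $\PP\{b(z)\ne0\}>0$. For example, if $\sigma=2+\sin$, then $b(z)\neq0$ almost surely, by Lemma~\ref{lem:coef}.

We next describe the sample paths of $R$. A \emph{rectangle} is a set $Q=I\times J\subset(0,\infty)\times\R$, where $I$ and $J$ are compact intervals and at most one of them is a point. It carries Lebesgue measure of its own dimension. Let $D=1$ for a spatial segment, $D=2$ for a temporal segment, and $D=3$ otherwise. Put
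$$
[F]_{Q,r}=\sup\{|F(z,z')|:z,z'\in Q,\ d(z,z')\le r\},\qquad \mu(\h)=\max_j|\alpha_j(\h)|.
$$
Let $\varrho_Q$ and $\mu_Q$ be the suprema of $\varrho(\h)$ and $\mu(\h)$ over the vectors $\h\in[-1,1]^2$ parallel to $Q$. Lemma~\ref{lem:Y} gives $0<\varrho_Q^2/2\le\mu_Q<\infty$.

\begin{theorem}\label{thm:path}
Assume Condition~\ref{cond:A}, and fix a rectangle $Q$.
\begin{itemize}
\item[(i)] There is a constant $C_H$, depending only on $H$, such that almost surely
$$
D\varrho_Q^2\esssup_Q|b|
\le\liminf_{r\downarrow0}\frac{[R]_{Q,r}}{r^{2H}\log(1/r)}
\le\limsup_{r\downarrow0}\frac{[R]_{Q,r}}{r^{2H}\log(1/r)}
\le C_HL_\sigma\max_Q|\sigma(u)|.
$$
\item[(ii)] If $\sigma\in C^1$, then almost surely
$$
\lim_{r\downarrow0}\frac{[R]_{Q,r}}{r^{2H}\log(1/r)}=2D\mu_Q\max_Q|b|.
$$
\end{itemize}
\end{theorem}

The laws of the iterated logarithm and the uniform moduli in \cite[Proposition~1.3 and Theorem~1.4]{QTWX} require two further thresholds, depending on $q$, to be positive. Theorem~\ref{thm:path} removes this requirement. Let $\mathsf s_\alpha=-\lim_{\e\downarrow0}\e^{1/\alpha}\log\PP\{\sup_{[0,1]}|B^\alpha|\le\e\}$ be the small-ball constant of standard fractional Brownian motion (fBm) $B^\alpha$.

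\begin{corollary}\label{cor:lil}
Assume Condition~\ref{cond:A}. Let either $f=u(t,\cdot)$ and $(\alpha,c)=(H,2^{-1/2})$, or $f=u(\cdot,x)$ on $(0,\infty)$ and $(\alpha,c)=(H/2,\gamma_H)$. For each fixed $s$, almost surely,
$$
\limsup_{h\downarrow0}\frac{f(s+h)-f(s)}{h^\alpha\sqrt{2\log\log(1/h)}}=c|\sigma(f(s))|,\qquad
\liminf_{r\downarrow0}\sup_{0\le h\le r}\frac{|f(s+h)-f(s)|}{(r/\log\log(1/r))^\alpha}=c\,\mathsf s_\alpha^\alpha|\sigma(f(s))|.
$$
Moreover, almost surely, for all nondegenerate compact intervals $I$ in the domain of $f$,
$$
\lim_{r\downarrow0}\sup_{s,s'\in I,\ |s-s'|\le r}\frac{|f(s')-f(s)|}{r^\alpha\sqrt{2\log(1/r)}}=c\max_I|\sigma(f)|.
$$
\end{corollary}

Two changes to the method of \cite{KSXZ,QWWX,QTWX} give the optimal exponent. First, we apply the product rule for the fractional norm only to differences shorter than the width of the heat kernel. Applying it to all differences is what produces the error $r^{1/2}$ in \cite{QTWX}. Second, we freeze the coefficient once on every dyadic time scale, instead of at a single intermediate time.

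Multiscale freezing is familiar from regularity structures \cite{Hai}, stochastic sewing \cite{Le} and stochastic reconstruction \cite{Kern}. The form $b\XX$ of the second-order term is the one suggested by controlled rough paths \cite{FH} and by the expansion in \cite{HP}. No result from those theories is needed here. To handle nonsmooth $\sigma$ we use the absolute continuity argument of Fournier and Printems~\cite{FP}.

Section~\ref{sec:prelim} contains the moment estimates for $u$. Theorems~\ref{thm:main} and~\ref{thm:second} are proved in Sections~\ref{sec:lin} and~\ref{sec:second}, and the almost sure results in Section~\ref{sec:osc}. The heat-kernel bounds are proved in the Appendix.

\section{Weighted framework and preliminary estimates}\label{sec:prelim}

\subsection{Stochastic integration and a localized fractional norm}

The noise is an $(\F_t)$-cylindrical Wiener process on the Hilbert space $\cH$ with norm
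$$
\|\phi\|_\cH^2=c_{1,1}\int_\R|\widehat\phi(\xi)|^2|\xi|^{1-2H}\dd\xi
=H(\tfrac12-H)\int_{\R^2}|\phi(y+h)-\phi(y)|^2|h|^{2H-2}\dd y\,\dd h;
$$
see \cite{BJQ,HHLNT}. For predictable $g$, the integral $M=\iint g\,\dd W$ is the terminal value of a continuous martingale with total quadratic variation $\langle M\rangle=\int\|g(s)\|_\cH^2\dd s$. For $p\ge2$ and $a,v>0$, the Burkholder--Davis--Gundy and exponential martingale inequalities give
\begin{equation}\label{eq:BDG}
\|M\|_p^2\le C_p\int\bigl\|\,\|g(s)\|_\cH\bigr\|_p^2\dd s,\qquad
\PP\{|M|>a,\ \langle M\rangle\le v\}\le2e^{-a^2/(2v)}.
\end{equation}

Let $G(t,x)=G_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ for $t>0$, and $G(t,x)=0$ for $t\le0$. Write
$$
\cI X(z)=\int_{(0,\infty)\times\R}G(z-\zeta)X(\zeta)W(\dd\zeta),\qquad
K_{z,z'}(\zeta)=G(z'-\zeta)-G(z-\zeta).
$$
Then $U=\cI1$, $V=\cI U$ and $u=u^0+\cI\sigma(u)$, where $u^0(t,\cdot)=G_t*u_0$.

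Put $w=\lambda^{-1/q}$. This function is bounded away from zero, and
\begin{equation}\label{eq:w}
w(x+y)\le Cw(x)(1+|y|).
\end{equation}
We always take $T\ge1$. For $\ell>0$ and $x\in\R$, we measure a function $f$ near $x$ at scale $\ell$ by
$$
\cE_{\ell,x}(f)^2=\int_\R e^{-2|y|}\Bigl(|f(x+\ell y)|^2+\int_{|h|\le1}|f(x+\ell y+\ell h)-f(x+\ell y)|^2|h|^{2H-2}\dd h\Bigr)\dd y.
$$
For random $f$ and $p\ge2$, Minkowski's inequality bounds $\|\cE_{\ell,x}(f)\|_p^2$ by the same expression with $\|\cdot\|_p$ in place of the absolute values of $f$ and its differences. We use this without further comment. Finally, let
$$
\kappa_r(\tau)=\tau^{H-1}\min\{1,r^2/\tau\}\one_{\{\tau>0\}},\qquad\text{so that}\quad\int_\R\kappa_r(\tau)\dd\tau=Cr^{2H}.
$$

\begin{lemma}\label{lem:kernel}
Let $f:\R\to\R$ be measurable. The constants in (i) and (ii) depend only on $H$.
\begin{itemize}
\item[(i)] For $\tau>0$, we have $\|G_\tau(x-\cdot)f\|_\cH^2\le C\tau^{H-1}\cE_{\sqrt\tau,x}(f)^2$.
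\item[(ii)] If $d(z,z')\le r$, then
$$
\|K_{z,z'}(s,\cdot)f\|_\cH^2\le C\sum_{(\bar t,\bar x)\in\{z,z'\},\ \bar t>s}\kappa_r(\bar t-s)\,\cE_{\sqrt{\bar t-s},\bar x}(f)^2.
$$
\item[(iii)] Let $Q\subset(0,T]\times\R$ be convex. Let $\psi$ be smooth, bounded together with its gradient, and equal to $1$ within a fixed positive distance of $Q$. For $s>0$ and $z,z'\in Q$ with $d(z,z')\le1$,
$$
\|(1-\psi(s,\cdot))K_{z,z'}(s,\cdot)f\|_\cH\le C\,d(z,z')\,\cE_{1,x}(f).
$$
\item[(iv)] For $\ell\le\sqrt T$,
$$
\cE_{\ell,x}(f)^2\le C\ell^{-2/q}w(x)^2\Bigl(\|f\|_{L^q_\lambda(\R)}^2+\int_\R\|f(\cdot+h)-f\|_{L^q_\lambda(\R)}^2|h|^{2H-2}\dd h\Bigr).
$$
\end{itemize}
\end{lemma}

The proof is in the Appendix. Extend $U$ by zero to $t\le0$. Part (ii) with $f=1$ gives
\begin{equation}\label{eq:U}
\|\delta U(z,z')\|_p\le C\sqrt p\,d(z,z')^H,\qquad z,z'\in\R^2.
\end{equation}

\subsection{Moments and H\"older continuity of the solution}

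From now on $\Theta$ stands for $\Theta(0)$, which belongs to $L^q(\Omega)$. The next proposition shows that $u/\Theta$ has moments of all orders, although $u$ is assumed to have only $q$.

\begin{proposition}\label{prop:holder}
There is $\theta\in(0,1)$ such that the following hold for every $p\ge2$, with constants that depend only on the parameters listed in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(i)] For $0<s\le T$, $\ell\le\sqrt T$ and $x\in\R$,
$$
\|\cE_{\ell,x}(\sigma(u(s)))/\Theta\|_p^2\le Cw(x)^2s^{-\theta}.
$$
\item[(ii)] For $z,z'\in[T_0,T]\times\R$ with $d(z,z')\le1$,
$$
\|u(z)/\Theta\|_p\le Cw(x),\qquad\|\delta u(z,z')/\Theta\|_p\le Cw(x)d(z,z')^H.
$$
\end{itemize}
\end{proposition}

\begin{proof}
The inequality $q>6/(4H-1)$ says exactly that we can choose $\gamma$ with
$$
\tfrac12-H<\gamma<H-\tfrac3q.
$$
Put $\theta=\gamma+1/q<H$. By H\"older's inequality and \eqref{eq:w},
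\begin{equation}\label{eq:u0}
|\partial_x^ju^0(t,x)|\le C\Theta w(x)t^{-j/2-1/(2q)},\qquad t\le T,\ j=0,1,2.
\end{equation}
Interpolating between $j=0$ and $j=1$ gives, for $|h|\le\sqrt T$,
\begin{equation}\label{eq:u0h}
|u^0(t,x+h)-u^0(t,x)|\le C\Theta w(x)|h|^\gamma t^{-\theta/2}.
\end{equation}

\noindent\emph{Step 1: Stopping.}
Define $\Xi(s)\geq1$ by
$$
\Xi(s)^2=1+\|u(s)\|_{L^q_\lambda(\R)}^2+\int_\R\|u(s,\cdot+h)-u(s)\|_{L^q_\lambda(\R)}^2|h|^{2H-2}\dd h.
$$
Since $u\in\mathcal Z^q_{\lambda,T}$, Minkowski's inequality gives $\sup_{s\le T}\E\Xi(s)^q<\infty$. Hence the stopping times $\tau_N=T\wedge\inf\{t:\int_0^t\Xi^q\dd s\ge N\}$ equal $T$ for all large $N$, almost surely. Set $v_N=\cI(\one_{[0,\tau_N]}\sigma(u))$ and
$$
m(t)=\sup_{x\in\R}\frac1{w(x)}\Bigl(\|v_N(t,x)/\Theta\|_p+\sup_{0<|h|\le\sqrt T}\frac{\|(v_N(t,x+h)-v_N(t,x))/\Theta\|_p}{|h|^\gamma}\Bigr).
$$
We have $\kappa_r(\tau)\le r^{2\gamma}\tau^{H-\gamma-1}$. By Lemma~\ref{lem:kernel}(i), (ii) and (iv), the quadratic variations of $v_N(t,x)$ and of $|h|^{-\gamma}(v_N(t,x+h)-v_N(t,x))$ are therefore at most
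$$
Cw(x)^2\int_0^{t\wedge\tau_N}(t-s)^{H-\gamma-1-1/q}\,\Xi(s)^2\dd s\le CN^{2/q}w(x)^2.
$$
The last step is H\"older's inequality with exponents $q/(q-2)$ and $q/2$, and it uses $\gamma<H-3/q$. Thus $m$ is bounded on $[0,T]$ for each $N$.

\noindent\emph{Step 2: A bound independent of $N$.}
For each $(s,y)$, we have $u(s,y)=u^0(s,y)+v_N(s,y)$ almost surely on $\{s\le\tau_N\}$. Also $\int_{|h|\le1}|h|^{2\gamma+2H-2}\dd h<\infty$, because $\gamma>\frac12-H$. So \eqref{eq:w}, \eqref{eq:u0} and \eqref{eq:u0h} yield
\begin{equation}\label{eq:Estop}
\|\one_{\{s\le\tau_N\}}\cE_{\ell,x}(\sigma(u(s)))/\Theta\|_p^2\le Cw(x)^2\bigl(m(s)^2+s^{-1/q}+\ell^{2\gamma}s^{-\theta}\bigr).
\end{equation}
Let $m_\beta=\sup_{t\le T}e^{-\beta t}m(t)<\infty$. As $\Theta$ is $\F_0$-measurable, \eqref{eq:BDG}, Lemma~\ref{lem:kernel}(i)--(ii) and \eqref{eq:Estop} give
\begin{align*}
m(t)^2&\le C\int_0^t(t-s)^{H-\gamma-1}\bigl(m_\beta^2e^{2\beta s}+s^{-1/q}+(t-s)^\gamma s^{-\theta}\bigr)\dd s\\
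&\le C\beta^{\gamma-H}m_\beta^2e^{2\beta t}+Ct^{H-\theta}.
\end{align*}
Choose $\beta$ with $C\beta^{\gamma-H}\le1/2$. Then $m\le C$, uniformly in $N$. Letting $N\to\infty$ in \eqref{eq:Estop} proves (i).

\noindent\emph{Step 3: The exponent $H$.}
For $T_0\le t\le T$ and $r\le1$, splitting at $s=t/2$ shows that
$$
\int_0^t(t-s)^{H-1}s^{-\theta}\dd s\le C,\qquad\int_0^t\kappa_r(t-s)s^{-\theta}\dd s\le Cr^{2H}.
$$
Together with (i), \eqref{eq:BDG} and Lemma~\ref{lem:kernel}(i)--(ii), this proves (ii) for $\cI\sigma(u)$. For $u^0$, use \eqref{eq:u0} and $\partial_tu^0=\partial_x^2u^0$.
\end{proof}

\begin{remark}\label{rem:cond}
Let $B\in\F_0$ have positive probability. Under $\PP(\,\cdot\mid B)$ the noise has the same law, and $u$ is still a solution in $\mathcal Z^q_{\lambda,T}$. The constants above do not depend on the norm of $u$ in this space. Hence the bounds remain true for moments conditional on $\F_0$.
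\end{remark}

\section{Space--time local linearization}\label{sec:lin}

\subsection{Decomposition and estimates for space--time increments}\label{sec:decomp}

Let $X$ be a predictable field that vanishes for $t\le0$. We study
$$
R^X(z,z')=\delta(\cI X)(z,z')-X(z)\,\delta U(z,z').
$$
Note that $R^U=\XX$. Fix $z,z'\in(0,T]\times\R$ and $r$ with $d(z,z')\le r\le1$. Write $K=K_{z,z'}$ and $s_0=t\vee t'$. For $k\ge1$ define
$$
\ell_k=2^kr,\qquad s_k=s_0-\ell_k^2,\qquad z_k=(s_k,x),\qquad\Delta_k=(s_k,s_{k-1}]\cap(0,\infty).
$$
We consider only the finitely many $k$ for which $\Delta_k\ne\emptyset$. They satisfy $\ell_k\le2\sqrt T$ and $d(z_k,z)\le\ell_k$.

On $\Delta_k$ we freeze $X$ at $z_k$, which preserves predictability. Thus we set
$$
M_k=\int_{\Delta_k\times\R}K\,(X-X(z_k))\,\dd W,\qquad L_k=\int_{\Delta_k\times\R}K\,\dd W.
$$
Since $\sum_kL_k=\delta U(z,z')$, we obtain the exact decomposition
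\begin{equation}\label{eq:decomp}
R^X(z,z')=\sum_kR_k^X,\qquad R_k^X=M_k+(X(z_k)-X(z))L_k.
\end{equation}

Let $\nu_k=r^H2^{-(1-H)k}$. For $\bar t\in\{t,t'\}$,
\begin{equation}\label{eq:slab}
\int_{\Delta_k}\kappa_r(\bar t-s)\dd s\le C\nu_k^2.
\end{equation}
For $k=1$ this follows from $\int\kappa_r=Cr^{2H}$. For $k\ge2$ we have $\bar t-s\ge\frac34\ell_{k-1}^2$ on $\Delta_k$, so the integral is at most $Cr^2\ell_k^{2H-2}$.

Write $\sup_*$ for the supremum over $s\in\Delta_k$, $0<\ell\le\ell_k$ and $|\bar x-x|\le r$. The variable $L_k$ is centered Gaussian. Lemma~\ref{lem:kernel}(ii) and \eqref{eq:slab} give
\begin{equation}\label{eq:QV}
\langle M_k\rangle^{1/2}\le C\nu_k\sup\nolimits_*\cE_{\ell,\bar x}(X(s)-X(z_k)),\qquad\|L_k\|_p\le C\sqrt p\,\nu_k.
\end{equation}
Using \eqref{eq:BDG} and H\"older's inequality as well, we get for $p\ge2$
\begin{equation}\label{eq:Rk}
\|R_k^X\|_p\le C\nu_k\Bigl(\sup\nolimits_*\|\cE_{\ell,\bar x}(X(s)-X(z_k))\|_p+\|X(z_k)-X(z)\|_{2p}\Bigr).
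\end{equation}

\begin{lemma}\label{lem:dyadic}
Let $p\ge2$. Suppose that for all $\zeta=(s,y)$ and $\zeta'=(s',y')$ with $s,s'\le T$,
\begin{equation}\label{eq:hyp}
\|\delta X(\zeta,\zeta')\|_{2p}\le A\,(w(y)+w(y'))\,d(\zeta,\zeta')^H.
\end{equation}
Then $\|R_k^X\|_p\le CAw(x)r^{2H}2^{-(1-2H)k}$ for each $k$, and $\|R^X(z,z')\|_p\le CAw(x)r^{2H}$.
\end{lemma}

\begin{proof}
Let $s,\ell,\bar x$ be as in $\sup_*$, and let $|h|\le1$. By \eqref{eq:hyp} and \eqref{eq:w},
\begin{equation}\label{eq:dom}
\begin{aligned}
\|X(s,\bar x+\ell y)-X(z_k)\|_p&\le CAw(x)(1+|y|)^2\ell_k^H,\\
\|X(s,\bar x+\ell y+\ell h)-X(s,\bar x+\ell y)\|_p&\le CAw(x)(1+|y|)\ell_k^H|h|^H.
\end{aligned}
\end{equation}
Since $H>1/4$, the function $|h|^{4H-2}$ is integrable on $[-1,1]$. Therefore
\begin{equation}\label{eq:Ebound}
\sup\nolimits_*\|\cE_{\ell,\bar x}(X(s)-X(z_k))\|_p\le CAw(x)\ell_k^H.
\end{equation}
Now apply \eqref{eq:Rk} and note that $\nu_k\ell_k^H=r^{2H}2^{-(1-2H)k}$. These bounds are summable because $H<1/2$.
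\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume $p\ge2$. Let $\psi=\psi(t)\in[0,1]$ be smooth, with $\psi=0$ for $t\le T_0/4$ and $\psi=1$ for $t\ge T_0/2$. With $r=d(z,z')$, write
\begin{equation}\label{eq:cut}
R(z,z')=R^{\psi\sigma(u)}(z,z')+\delta\bigl(u^0+\cI((1-\psi)\sigma(u))\bigr)(z,z').
\end{equation}
Divided by $\Theta$, the second term has $L^p$ norm at most $Cw(x)r$. This follows from \eqref{eq:u0}, \eqref{eq:BDG}, Lemma~\ref{lem:kernel}(iii) and Proposition~\ref{prop:holder}(i).

Proposition~\ref{prop:holder}(ii), applied on $[T_0/4,T]$, shows that $X=\psi\sigma(u)/\Theta$ satisfies \eqref{eq:hyp}; for distances larger than $1$ we use the bound on $u$ itself. As $2H<1$, Lemma~\ref{lem:dyadic} gives
$$
\|R(z,z')/\Theta\|_p\le Cw(x)r^{2H}.
$$
Applying this under $\PP(\,\cdot\mid B)$ for every $B\in\F_0$, as in Remark~\ref{rem:cond}, we obtain \eqref{eq:main} for $x=0$.

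A spatial translate of $u$ solves \eqref{eq:SHE} with the translated noise. It lies in $\mathcal Z^q_{\lambda,T}$, since $\lambda(\cdot+x)\le C_x\lambda$. So \eqref{eq:main} holds for every $x$, with the same constant.

Finally, $\lambda(y-x)\le C\lambda(y)/\lambda(x)$, and hence $\Theta(x)\le Cw(x)\Theta$. Since $\Theta\in L^q(\Omega)$, \eqref{eq:main2} follows.
\end{proof}

\section{Second-order expansion}\label{sec:second}

\subsection{The limiting second chaos}

In this subsection only the law of the noise matters, so we let $W$ be an isonormal process on $\mathfrak H=L^2(\R;\cH)$, indexed by all real times. For a symmetric Hilbert--Schmidt operator $\mathsf A$ on $\mathfrak H$ with eigenpairs $(\alpha_j,g_j)$, its double Wiener integral is $\mathbf I_2(\mathsf A)=\sum_j\alpha_j(W(g_j)^2-1)$; see \cite[Chapter~1]{Nua}.

Let $\Pi_a$ be multiplication by $\one_{\{s>a\}}$. Let $U_a,V_a,\XX_a$ be defined like $U,V,\XX$, but with initial time $a$. The operators
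$$
(S_{z,r}g)(s,y)=r^{-1-H}g\bigl((s-t)/r^2,(y-x)/r\bigr)
$$
are unitary on $\mathfrak H$. The scaling of $G$ shows that
\begin{equation}\label{eq:scale}
r^{-2H}\XX_a(z,z+r\cdot\h)=\XX_{(a-t)/r^2}(0,\h),
\end{equation}
where the right-hand side is built from the noise $W\circ S_{z,r}$.

By \eqref{eq:U}, Lemma~\ref{lem:dyadic} applies to $X=U$. Rescaling reduces any configuration to $a=0$, $x=0$, $T=1$ and $d(z,z')\le1$. Hence
\begin{equation}\label{eq:Xmom}
\|\XX_a(z,z')\|_p\le C_{p,H}\,d(z,z')^{2H},\qquad a<t\wedge t'.
\end{equation}
Plancherel's identity shows that the number $\varrho(\h)$ in \eqref{eq:rho} equals $\|K_{0,\h}\|_{\mathfrak H}$.

\begin{lemma}\label{lem:Y}
For each $\h$ there is a symmetric Hilbert--Schmidt operator $\mathsf A_\h$ on $\mathfrak H$ such that
$$
\XX_a(0,\h)=\E\XX_a(0,\h)+\mathbf I_2(\Pi_a\mathsf A_\h\Pi_a),\qquad a<0\wedge h_1.
$$
As $a\to-\infty$, this converges in every $L^p$ to $\YY(\h):=\frac12\varrho(\h)^2+\mathbf I_2(\mathsf A_\h)$. The operator norm $\mu(\h)$ of $\mathsf A_\h$ satisfies
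$$
\mu(\h)\le Cd(0,\h)^{2H},\qquad\mu(\h)+\mu(-\h)\ge\varrho(\h)^2.
$$
\end{lemma}

\begin{proof}
The field $V_a$ is an iterated Wiener integral. By the product formula for $U_a(0)\,\delta U_a(0,\h)$, the variable $\XX_a(0,\h)-\E\XX_a(0,\h)$ is the double Wiener integral of the symmetrization of
$$
K_{0,\h}(\zeta_2)\bigl[G(\zeta_2-\zeta_1)-G(-\zeta_1)\bigr],
$$
restricted to points $\zeta_1,\zeta_2$ with times larger than $a$. Restricting a kernel in this way amounts to conditioning on the noise after time $a$. These variables thus form a martingale as $a$ decreases, and by \eqref{eq:Xmom} it is bounded in every $L^p$. Its limit lies in the second chaos and defines $\mathsf A_\h$. The upper bound on $\mu(\h)$ also follows from \eqref{eq:Xmom}.

Since $\E V_a=0$ and $\E U_a(t,x)^2=c(t-a)^H$,
$$
\E\XX_a(0,\h)=\tfrac12\E[\delta U_a(0,\h)^2]+\tfrac c2\bigl((-a)^H-(h_1-a)^H\bigr)\longrightarrow\tfrac12\varrho(\h)^2.
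$$
Finally, $\XX_a(0,\h)+\XX_a(\h,0)=\delta U_a(0,\h)^2$. Taking second-chaos components and letting $a\to-\infty$ gives
$$
\mathsf A_\h+S_{\h,1}\mathsf A_{-\h}S_{\h,1}^{-1}=K_{0,\h}\otimes K_{0,\h}.
$$
The right-hand side has operator norm $\varrho(\h)^2$.
\end{proof}

\subsection{Linearization of the coefficient}

\begin{lemma}\label{lem:coef}
Fix $z\in(0,\infty)\times\R$. The law of $u(z)$, restricted to $\{\sigma\ne0\}$, is absolutely continuous. If $\Theta$ is bounded, then for every $p<\infty$, as $z'\to z$,
\begin{equation}\label{eq:coef}
\|\delta\sigma(u)(z,z')-b(z)\,\delta U(z,z')\|_p=o(d(z,z')^H).
\end{equation}
\end{lemma}

\begin{proof}
By conditioning on $\{\Theta\le j\}$, we may assume throughout that $\Theta$ is bounded. For the first assertion we follow \cite{FP}. Let $r$ be small and $z^-=(t-r^2,x)$. The mild formulation gives
$$
u(z)=P+\sigma(u(z^-))U_{t-r^2}(z)+M,
$$
where $P$ is $\F_{t-r^2}$-measurable and
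$$
M=\int_{(t-r^2,t]\times\R}G(z-\zeta)\bigl[\sigma(u(\zeta))-\sigma(u(z^-))\bigr]W(\dd\zeta).
$$
Lemma~\ref{lem:kernel}(i) and the computation leading to \eqref{eq:Ebound} give $\|M\|_2\le Cr^{2H}$. The variable $U_{t-r^2}(z)$ is centered Gaussian, has variance $cr^{2H}$, and is independent of $\F_{t-r^2}$.

For $\eta>0$ let $f=\min\{1,(|\sigma|-\eta)_+\}$, which is Lipschitz. Replace $f(u(z))$ by $f(u(z^-))$, remove $M$, and condition on $\F_{t-r^2}$. This yields
$$
\bigl|\E[f(u(z))e^{i\xi u(z)}]\bigr|\le Cr^H+C|\xi|r^{2H}+\exp(-c\eta^2\xi^2r^{2H}/2).
$$
For large $|\xi|$ choose $r^H=|\xi|^{-1}\log|\xi|$. The bound becomes $O(|\xi|^{-1}\log^2|\xi|)$, which is square integrable at infinity. So the measure $f(v)\PP\{u(z)\in\dd v\}$ has a density. Let $\eta\downarrow0$ to obtain the first assertion.

A Lipschitz function is differentiable almost everywhere. Hence, almost surely, either $\sigma(u(z))=0$ or $\sigma$ is differentiable at $u(z)$. In the first case $b(z)=0$ and $\delta u=R$. In both cases, therefore,
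$$
|\delta\sigma(u)(z,z')-b(z)\,\delta U(z,z')|\le L_\sigma|R(z,z')|+\epsilon(z')|\delta u(z,z')|,
$$
where $0\le\epsilon(z')\le2L_\sigma$ and $\epsilon(z')\to0$ almost surely as $z'\to z$. Now \eqref{eq:coef} follows from Theorem~\ref{thm:main}, Proposition~\ref{prop:holder}(ii), H\"older's inequality and bounded convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}

\begin{proof}
Write $b=b(z)$. In Steps 1 and 2 we assume that $\Theta$ is bounded, so that $b$ has all moments. Since $u(z)=\lim_{s\uparrow t}u(s,x)$, martingale convergence gives
\begin{equation}\label{eq:bs}
b_s:=\E[b\mid\F_s]\longrightarrow b\quad\text{in every }L^p,\quad\text{as }s\uparrow t.
\end{equation}

\noindent\emph{Step 1: The expansion.}
Let $p\ge2$ and $r=d(z,z')$. Take $T_0=t/2$, $T=t+1$, and $X=\psi\sigma(u)$ with $\psi$ as in \eqref{eq:cut}. Fix $n\ge1$. By \eqref{eq:cut}, \eqref{eq:decomp}, Lemma~\ref{lem:dyadic} and H\"older's inequality, for small $r$,
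\begin{equation}\label{eq:trunc}
\|R-b\XX\|_p\le Cr+C2^{-(1-2H)n}r^{2H}+\sum_{k\le n}\|R_k^X-bR_k^U\|_p,
\end{equation}
with $C$ independent of $n$.

The time $s_n$ is smaller than $t$ and tends to $t$ as $r\to0$. By \eqref{eq:bs}, replacing $b$ by $b_{s_n}$ in the last sum costs $o(r^{2H})$. The field $X'=\sigma(u)-b_{s_n}U$ is adapted from time $s_n$ on, and
$$
R_k^X-b_{s_n}R_k^U=R_k^{X'},\qquad k\le n.
$$
For times in $[s_n,s_0]$, $X'$ satisfies \eqref{eq:hyp} with $A$ independent of $r$. Moreover, \eqref{eq:coef}, \eqref{eq:bs} and \eqref{eq:U} show that for each fixed $\Lambda$,
\begin{equation}\label{eq:small}
\sup_{d(\zeta,z)\le\Lambda r}\|X'(\zeta)-X'(z)\|_{2p}=o(r^H).
\end{equation}

Consider the integral that bounds $r^{-2H}\|\cE_{\ell,\bar x}(X'(s)-X'(z_k))\|_p^2$, for $k\le n$. By \eqref{eq:dom}, its integrand has an integrable majorant in $(y,h)$ that does not depend on $r,s,\ell,\bar x$. By \eqref{eq:small}, the integrand tends to zero for each fixed $(y,h)$, uniformly in $s,\ell,\bar x$. Dominated convergence and \eqref{eq:Rk} give $\|R_k^{X'}\|_p=o(r^{2H})$. Divide \eqref{eq:trunc} by $r^{2H}$, let $r\to0$, and then let $n\to\infty$. This proves (i).

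\noindent\emph{Step 2: The limit law.}
Fix $s\in(0,t)$ and let $z'=z+r\cdot\h$. By \eqref{eq:scale} and Lemma~\ref{lem:Y},
$$
r^{-2H}\|\XX(z,z')-\XX_s(z,z')\|_{2p}=\|\XX_{-t/r^2}(0,\h)-\XX_{(s-t)/r^2}(0,\h)\|_{2p}\longrightarrow0.
$$
With (i) and \eqref{eq:Xmom}, this gives
$$
\limsup_{r\downarrow0}r^{-2H}\|R(z,z')-b_s\XX_s(z,z')\|_p\le C\|b-b_s\|_{2p}.
$$
The variable $r^{-2H}\XX_s(z,z')$ is independent of $\F_s$. It converges to $\YY(\h)$ in law, together with all its absolute moments. Letting $s\uparrow t$ proves both convergence statements in (ii). The inequality in (ii) holds because $\|\YY(\h)\|_p\ge\E\YY(\h)=\frac12\varrho(\h)^2$.

\noindent\emph{Step 3: Unbounded $\Theta$.}
The above applies under $\PP(\,\cdot\mid\Theta\le j)$. Theorem~\ref{thm:main}, Remark~\ref{rem:cond} and \eqref{eq:Xmom} give
$$
\E\bigl[(|R|^q+|b\XX|^q)\one_{\{\Theta>j\}}\bigr]\le C\,d(z,z')^{2Hq}\,\E\bigl[\Theta^q\one_{\{\Theta>j\}}\bigr].
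$$
The last expectation tends to zero as $j\to\infty$. Hence (i) and (ii) hold in general for $p\le q$.
\end{proof}

\begin{remark}
The range $p\le q$ in \eqref{eq:main2} cannot be enlarged for random data. Take $\sigma(v)=v$ and $u_0\equiv\chi$, with $\chi\in L^q(\Omega)$ having no higher moment. Then $R$ is $\chi$ times the remainder for the initial value $1$. That remainder is independent of $\chi$, and by Theorem~\ref{thm:second} it is not identically zero for small increments.
\end{remark}

\section{Exact oscillations of the remainder}\label{sec:osc}

\subsection{Uniform pathwise remainders}

Let $\varphi(r)=r^H\sqrt{\log(1/r)}$. By \eqref{eq:U} and the usual Gaussian chaining argument, almost surely,
\begin{equation}\label{eq:Umod}
\limsup_{r\downarrow0}\,[\delta U]_{Q,r}/\varphi(r)\le C_H\quad\text{for every rectangle }Q.
\end{equation}
Proposition~\ref{prop:holder} and Kolmogorov's criterion show that $u$ is locally H\"older continuous with respect to $d$, of every order below $H$. We also take $V$ continuous.

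The definition of $R^X$ gives Chen's relation
$$
R^X(z,z'')=R^X(z,z')+R^X(z',z'')+\delta X(z,z')\,\delta U(z',z'').
$$
Using it twice, we find
\begin{equation}\label{eq:chen}
\begin{aligned}
|R^X(z,z')-R^X(\bar z,\bar z')|\le{}&|R^X(z,\bar z)|+|R^X(\bar z',z')|\\
&+|\delta X(z,\bar z)|\,|\delta U(\bar z,z')|+|\delta X(\bar z,\bar z')|\,|\delta U(\bar z',z')|.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:path}
Let $X$ be a fixed linear combination of $\sigma(u)$ and $U$. Let $Q$ and $\widetilde Q$ be rectangles with $Q\subset\operatorname{int}\widetilde Q$. Let $\omega(r)=r^\gamma\log^\beta(e+1/r)$, where $\frac12-H<\gamma\le H$ and $\beta\in\{0,\frac12\}$. Then, almost surely,
$$
\limsup_{r\downarrow0}\frac{[R^X]_{Q,r}}{\omega(r)\varphi(r)}\le C_{H,\gamma}\limsup_{r\downarrow0}\frac{[\delta X]_{\widetilde Q,r}}{\omega(r)}.
$$
\end{proposition}

\begin{proof}
\noindent\emph{Step 1: Localization.}
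Choose a rectangle $Q'$ with $Q\subset\operatorname{int}Q'\subset Q'\subset\operatorname{int}\widetilde Q$. Choose a smooth $\psi$ with values in $[0,1]$, supported in $\operatorname{int}\widetilde Q$ and equal to $1$ near $Q'$.

By \eqref{eq:BDG}, Lemma~\ref{lem:kernel}(iii) and Proposition~\ref{prop:holder}(i), the increments of $\cI((1-\psi)X)/\Theta$ on $Q'$ are $O(d)$ in every $L^p$. This field is therefore H\"older continuous on $Q'$ of every order below $1$. Since $\gamma+H<1$, it is negligible, and it suffices to estimate $R^{\psi X}$.

Suppose that the $\limsup$ on the right of the claim is smaller than a rational number $A$. Then for some integer $A'$ the event
$$
E=\bigl\{|\delta(\psi X)(\zeta,\zeta')|\le A\omega(d(\zeta,\zeta'))+A'd(\zeta,\zeta')\text{ for all }\zeta\neq\zeta'\bigr\}
$$
occurs. We fix $A$ and $A'$, write $X$ for $\psi X$, and prove that the left-hand side is at most $CA$ almost surely on $E$. Here and below, $C$ depends only on $H$ and $\gamma$.

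\noindent\emph{Step 2: A tail bound.}
Let $z,z'\in Q'$ with $d(z,z')\le r$, and use the notation of Section~\ref{sec:decomp}. For all $a>0$,
$$
\omega(ar)\le a^\gamma(1+\log^+(1/a))^{1/2}\omega(r).
$$
Since $2\gamma+2H-2>-1$, on $E$ we have
$$
\sup\nolimits_*\cE_{\ell,\bar x}(X(s)-X(z_k))+|X(z_k)-X(z)|\le a_k:=C\bigl(A2^{\gamma k}\omega(r)+A'\ell_k\bigr).
$$
As $\gamma+H<1$ and $\ell_k\le2\sqrt T$, for all sufficiently small $r$,
$$
\sum_ka_k\nu_k\le CAr^H\omega(r)+CA'r\sum_k\ell_k^H\le CAr^H\omega(r).
$$
By \eqref{eq:QV}, the quadratic variation of $\sum_kM_k$ is at most $C(Ar^H\omega(r))^2$ on $E$. The rest of \eqref{eq:decomp} is bounded on $E$ by $\sum_ka_k|L_k|$, whose $L^p$ norm is at most $C\sqrt p\,Ar^H\omega(r)$ for all $p\ge2$. The second inequality in \eqref{eq:BDG} now gives
\begin{equation}\label{eq:tail}
\PP\bigl(E\cap\{|R^X(z,z')|>yAr^H\omega(r)\}\bigr)\le Ce^{-y^2/C},\qquad y>0.
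\end{equation}

\noindent\emph{Step 3: Chaining.}
We argue as in the Kolmogorov criterion for rough paths \cite[Chapter~3]{FH}. The grid $\mathbb G_n=(4^{-n}\mathbb Z\times2^{-n}\mathbb Z)\cap Q'$ contains $O(8^n)$ pairs at distance at most $4\cdot2^{-n}$. Apply \eqref{eq:tail} with $y$ a large multiple of $\sqrt n$. By the Borel--Cantelli lemma, almost surely on $E$ and for large $n$, all these pairs satisfy
$$
|R^X|\le CA\,\omega(2^{-n})\varphi(2^{-n}).
$$

Let $z,z'\in Q$ with $d(z,z')\le2^{-n}$. For $j\ge n$, pick $z^{j},z'^{j}\in\mathbb G_j$ within distance $2^{-j}$ of $z,z'$. By \eqref{eq:chen} and \eqref{eq:Umod},
$$
|R^X(z^{j+1},z'^{j+1})-R^X(z^j,z'^j)|\le CA\bigl(\omega(2^{-j})\varphi(2^{-n})+\omega(2^{-n})\varphi(2^{-j})\bigr).
$$
Summing over $j\ge n$ and using continuity, we get $[R^X]_{Q,2^{-n}}\le CA\,\omega(2^{-n})\varphi(2^{-n})$. The claim follows by monotonicity in $r$.
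\end{proof}

We apply the proposition twice to $X=\sigma(u)$, noting that $R-R^{\sigma(u)}=\delta u^0$ is locally $O(d)$. The choice $\beta=0$, $\gamma<H$ gives $[R]_{Q,r}=o(r^H)$. Together with \eqref{eq:Umod}, this yields
\begin{equation}\label{eq:umod}
\limsup_{r\downarrow0}\,[\delta u]_{Q,r}/\varphi(r)\le C_H\max_Q|\sigma(u)|.
\end{equation}
Next take $\beta=\frac12$, $\gamma=H$, and let $\widetilde Q$ shrink to $Q$. With the same choice for $X=U$, we obtain
\begin{equation}\label{eq:upper}
\limsup_{r\downarrow0}\frac{[R]_{Q,r}}{\varphi(r)^2}\le C_HL_\sigma\max_Q|\sigma(u)|,\qquad
\limsup_{r\downarrow0}\frac{[\XX]_{Q,r}}{\varphi(r)^2}\le C_H.
\end{equation}
By using rectangles with rational corners, we may assume that these bounds hold for all $Q$ simultaneously.

\subsection{Extreme values of the quadratic terms}

Fix a rectangle $Q$, and let $r_n=e^{-\sqrt n}$. Then $r_{n+1}/r_n\to1$, and $\sum_nr_n^\e<\infty$ for every $\e>0$.

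\begin{lemma}\label{lem:Xup}
Almost surely, $\limsup_{r\downarrow0}[\XX]_{Q,r}/\varphi(r)^2\le2D\mu_Q$.
\end{lemma}

\begin{proof}
Let $z,z'\in Q$ with $d(z,z')\le r$. By \eqref{eq:scale}, \eqref{eq:Xmom} and Lemma~\ref{lem:Y},
$$
r^{-2H}\XX(z,z')=c+\sum_j\alpha_j(\xi_j^2-1),\qquad|\alpha_j|\le\mu_Q,\qquad c^2+\sum_j\alpha_j^2\le C.
$$
Fix $\mu'>\mu_Q$. The logarithm of $\E\exp(\pm\alpha_j(\xi_j^2-1)/(2\mu'))$ is at most $C_{\mu'}\alpha_j^2$. Hence
$$
\PP\{|\XX(z,z')|>yr^{2H}\}\le Ce^{-y/(2\mu')}.
$$

Fix $\eta\in(0,1)$ and $\mu''>\mu'$. Take a lattice $\eta r_n$-net of $Q$. It has $O(r_n^{-D})$ pairs at distance at most $(1+2\eta)r_n$. By the Borel--Cantelli lemma, for large $n$ all of them satisfy
$$
|\XX|\le2D\mu''(1+2\eta)^{2H}\varphi(r_n)^2.
$$
By \eqref{eq:chen}, \eqref{eq:Umod} and \eqref{eq:upper}, moving a pair at distance at most $r_n$ to the net changes $\XX$ by at most $C\eta^H\varphi(r_n)^2$, for large $n$. Use monotonicity in $r$, and let $\eta\downarrow0$ and $\mu''\downarrow\mu_Q$.
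\end{proof}

For the lower bounds we need large values at points where $u$ is close to a prescribed set.

\begin{lemma}\label{lem:fast}
Let either $Z=\XX$ and $0<\alpha<\mu_Q$, or $Z=(\delta U)^2$ and $0<\alpha<\varrho_Q^2$. There is a finite random variable $A$ with the following property. For every Borel set $B\subset\R$, almost surely on the event that $F=\{z\in Q:u(z)\in B\}$ has positive measure, for all small $r$ there are $z,z'\in Q$ with
$$
d(z,z')\le r,\qquad\dist(u(z),B)\le A\varphi(r),\qquad|Z(z,z')|\ge2D\alpha\,\varphi(r)^2.
$$
\end{lemma}

\begin{proof}
\noindent\emph{Step 1: Independent Gaussian coordinates.}
Let $\mathsf A$ denote $\mathsf A_\h$ in the first case and $K_{0,\h}\otimes K_{0,\h}$ in the second. Choose $\h\in[-1,1]^2$ parallel to $Q$ and a unit vector $g\in\mathfrak H$ such that $\alpha':=|\langle\mathsf Ag,g\rangle|>\alpha$.

A multiple $\mathcal J$ of $|\partial_x|^{1/2-H}$ maps $\mathfrak H$ unitarily onto $L^2(\R^2)$. By density we may assume that $\mathcal Jg$ is supported in $(-\Lambda^2,\Lambda^2)\times(-\Lambda,\Lambda)$ for some $\Lambda\ge1$. The time support of $g$ is then contained in $(-\Lambda^2,\Lambda^2)$ as well.

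Let $r=r_n$ with $n$ large. Take the lattice with spacings $2\Lambda^2r^2$ in time and $2\Lambda r$ in space through a corner of $Q$. Let $z_i=(t_i,x_i)$, $i\le N$, be its points for which both $z_i$ and $z_i'=z_i+r\cdot\h$ lie in $Q$. Then $N\asymp r^{-D}$, and each point of $Q$ is within distance $C\Lambda r$ of some $z_i$.

The functions $\mathcal JS_{z_i,r}g$ have disjoint supports, contained in positive times. Hence the variables $\xi_i=W(S_{z_i,r}g)$ are independent and standard normal. In the chaos representation given by \eqref{eq:scale} and Lemma~\ref{lem:Y}, or its analogue for $(\delta U)^2$, split the operator along $g$ and its orthogonal complement. This gives
\begin{equation}\label{eq:split}
r^{-2H}Z(z_i,z_i')=\pm\alpha'\xi_i^2+\xi_iY_i+Y_i',
\end{equation}
where $(Y_i,Y_i')$ is independent of $\xi_i$. The variables $Y_i$ and $Y_i'$ belong to the sum of the chaoses of order at most two and are bounded in $L^2$. They are therefore bounded in every $L^p$, uniformly in $i$ and $n$.

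\noindent\emph{Step 2: Counting.}
Choose $\e>0$ with $(1-\e)\alpha'>\alpha$. Let $y=(2D(1-\e)\log(1/r))^{1/2}$ and $\mathsf p=\PP\{\xi_1>y\}$. Then $y\asymp n^{1/4}$, and $N\mathsf p\ge r^{-D\e/2}$ for large $n$. For a fixed integer $j$, put
$$
z_i^-=(t_i-\Lambda^2r^2,x_i),\qquad E_i=\{\dist(u(z_i^-),B)\le j\varphi(r)\}.
$$
If $i'\ne i$ and $t_{i'}\le t_i$, then $\xi_i$ is independent of the $\sigma$-field generated by $\F_{t_i-\Lambda^2r^2}$ and $\xi_{i'}$. So the variables $\one_{E_i}(\one_{\{\xi_i>y\}}-\mathsf p)$ are orthogonal, and
$$
\PP\Bigl\{\Bigl|\sum_i\one_{E_i}(\one_{\{\xi_i>y\}}-\mathsf p)\Bigr|>\frac{N\mathsf p}y\Bigr\}\le\frac{y^2}{N\mathsf p}.
$$
By the independence in \eqref{eq:split} and Markov's inequality, for every $p$,
$$
\PP\Bigl\{\#\{i:\xi_i>y,\ |Y_i|+|Y_i'|>\sqrt y\}>\frac{N\mathsf p}y\Bigr\}\le C_p\,y^{1-p/2}.
$$
Both bounds are summable in $n$ when $p$ is large. Thus, almost surely, for every $j$ and all large $n$,
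\begin{equation}\label{eq:count}
\#\{i:E_i\text{ occurs},\ \xi_i>y,\ |Y_i|+|Y_i'|\le\sqrt y\}\ge\mathsf p\Bigl(\sum_i\one_{E_i}-\frac{2N}y\Bigr).
\end{equation}

\noindent\emph{Step 3: Conclusion.}
By \eqref{eq:umod}, there is a random integer $j$, not depending on $B$, such that for small $r$ the increments of $u$ near $Q$ over distances at most $(C+1)\Lambda r$ are bounded by $j\varphi(r)$. For this $j$, the event $E_i$ occurs whenever $z_i$ is within distance $C\Lambda r$ of $F$. There are at least $c|F|N$ such indices, with $c>0$ independent of $n$.

If $|F|>0$, the right-hand side of \eqref{eq:count} is therefore eventually positive. An index counted on the left satisfies $\dist(u(z_i),B)\le2j\varphi(r)$. By \eqref{eq:split}, it also satisfies
$$
|Z(z_i,z_i')|\ge(\alpha'-o(1))y^2r^{2H}=2D(1-\e)(\alpha'-o(1))\varphi(r)^2.
$$
Take $A=2j$. For $r_n\le r<r_{n-1}$ the pair found for $r_n$ works, because $r_n/r_{n-1}\to1$ and $(1-\e)\alpha'>\alpha$.
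\end{proof}

\subsection{Proof of Theorem~\ref{thm:path}}

\begin{proof}
\noindent\emph{Step 1: Part (i).}
The upper bound is \eqref{eq:upper}. The lower bound rests on the identity
\begin{equation}\label{eq:sym}
R(z,z')+R(z',z)=\delta\sigma(u)(z,z')\,\delta U(z,z').
\end{equation}
Fix $0<\alpha<\varrho_Q^2$ and rational $\beta,\e>0$. For $m\ge1$, let $B_m$ be the set of points $v$ at which $\sigma$ is differentiable, $|\sigma(v)\sigma'(v)|>\beta$, and
$$
|\sigma(v+h)-\sigma(v)-\sigma'(v)h|\le\e|h|\quad\text{for all }|h|\le1/m.
$$
These Borel sets increase to $\{|\sigma\sigma'|>\beta\}$. On the event $\{\esssup_Q|b|>\beta\}$, the set $Q\cap u^{-1}(B_m)$ thus has positive measure for some $m$.

Let $z,z'$ be given by Lemma~\ref{lem:fast} for $Z=(\delta U)^2$ and $B=B_m$. By \eqref{eq:umod}, there is $v\in B_m$ such that $u(z)-v$ and $u(z')-v$ are both $O(\varphi(r))$. The implied random constant does not depend on $\e$ or $m$. Since $R=o(\varphi(r))$,
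$$
\delta\sigma(u)=\sigma'(v)\,\delta u+O(\e\varphi(r))=\sigma(v)\sigma'(v)\,\delta U+O(\e\varphi(r))+o(\varphi(r)).
$$
Now \eqref{eq:sym} and \eqref{eq:Umod} give
$$
2[R]_{Q,r}\ge\bigl(2D\alpha\beta-O(\e)-o(1)\bigr)\varphi(r)^2.
$$
Let $r\downarrow0$, then $\e\downarrow0$, $\alpha\uparrow\varrho_Q^2$ and $\beta\uparrow\esssup_Q|b|$, along countable sets.

\noindent\emph{Step 2: A uniform expansion.}
Let $\sigma\in C^1$, so that $b$ is continuous. For rational $c$ put $X=\sigma(u)-cU$. By \eqref{eq:umod} and \eqref{eq:upper}, uniformly on compact sets and for $d(z,z')\le r$,
$$
\delta X(z,z')=(b(z)-c)\,\delta U(z,z')+o(\varphi(r)).
$$
Also $R^X=R-c\XX-\delta u^0$. Apply Proposition~\ref{prop:path} for all rational $c$ and all rectangles $Q_1\subset\operatorname{int}\widetilde Q_1$ with rational corners. With \eqref{eq:Umod} and the second bound in \eqref{eq:upper}, it gives
$$
\limsup_{r\downarrow0}\frac{[R-b\XX]_{Q_1,r}}{\varphi(r)^2}\le C\max_{\widetilde Q_1}|b-c|,
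$$
where $b\XX$ means $b(z)\XX(z,z')$.

Cover $Q$ by the interiors of finitely many small rectangles $Q_1$, and choose $c$ on each of them so that the right-hand side is as small as we wish. For small $r$, each pair in $Q$ at distance at most $r$ lies in one of these rectangles. Hence
\begin{equation}\label{eq:unif}
[R-b\XX]_{Q,r}=o(\varphi(r)^2)\quad\text{a.s.}
\end{equation}

\noindent\emph{Step 3: Part (ii).}
The upper bound follows from \eqref{eq:unif} and Lemma~\ref{lem:Xup}. For the lower bound, let $\beta>0$ be rational and $B=\{|\sigma\sigma'|>\beta\}$. On $\{\max_Q|b|>\beta\}$, the set $Q\cap u^{-1}(B)$ is nonempty and relatively open, so it has positive measure. Lemma~\ref{lem:fast} with $Z=\XX$ provides pairs with
$$
|b(z)|\ge\beta-o(1),\qquad|\XX(z,z')|\ge2D\alpha\,\varphi(r)^2.
$$
Use \eqref{eq:unif}, and let $\alpha\uparrow\mu_Q$ and $\beta\uparrow\max_Q|b|$.
\end{proof}

\begin{remark}
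The limit in Theorem~\ref{thm:path}(ii) is positive unless $\sigma(u)$ is constant on $Q$. Indeed, if $b$ vanishes on $Q$, then $\sigma^2$ has zero derivative on the interval $u(Q)$. For merely Lipschitz $\sigma$ we prove only the two-sided bound in (i), and we do not claim that the limit exists. We also have no closed form for $\mu_Q$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:lil}}

\begin{proof}
We follow \cite[Sections~5.2 and~5.3]{QTWX}, and use two known facts, collected in Lemmas~5.2 and~5.3 there. First, the restriction of $U$ to the line under consideration is $cB^\alpha$ plus a process with smooth paths. Second, $B^\alpha$ satisfies the three laws in the corollary, with right-hand sides $1$, $\mathsf s_\alpha^\alpha$ and $1$.

By \eqref{eq:upper}, almost surely and uniformly for $s$ in compact sets,
$$
f(s+h)-f(s)=c\,\sigma(f(s))\bigl[B^\alpha(s+h)-B^\alpha(s)\bigr]+O\bigl(|h|^{2\alpha}\log(1/|h|)\bigr).
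$$
The error is negligible under all three normalizations. The two pointwise laws follow, using the symmetry of $B^\alpha$ for the first one.

The uniform modulus of $B^\alpha$ holds simultaneously on all intervals with rational endpoints. For the upper bound on $I$, apply it on such an interval containing $I$. For the lower bound, apply it on such a subinterval of $I$ on which $|\sigma(f)|$ is within $\e$ of its maximum, and let $\e\downarrow0$.
\end{proof}

\appendix
\section{Auxiliary heat-kernel estimates}\label{app}

Call $\phi\in C^1(\R)$ an \emph{$(\ell,x)$-bump} if
$$
|\phi(y)|+\ell|\phi'(y)|\le\ell^{-1}e^{-|y-x|/\ell},\qquad y\in\R.
$$

\begin{lemma}\label{lem:bump}
If $\phi$ is an $(\ell,x)$-bump, then $\|\phi f\|_\cH\le C_H\ell^{H-1}\cE_{\ell,x}(f)$.
\end{lemma}

\begin{proof}
Both sides behave in the same way under translations and dilations, so we may take $\ell=1$ and $x=0$. For $|h|>1$ we estimate the two terms of the difference separately:
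$$
\int_{|h|>1}\int_\R|(\phi f)(y+h)-(\phi f)(y)|^2|h|^{2H-2}\dd y\,\dd h\le C\int_\R e^{-2|y|}|f(y)|^2\dd y.
$$
For $|h|\le1$ we use the product rule:
\begin{align*}
|(\phi f)(y+h)-(\phi f)(y)|&\le|\phi(y+h)|\,|f(y+h)-f(y)|+|\phi(y+h)-\phi(y)|\,|f(y)|\\
&\le Ce^{-|y|}\bigl(|f(y+h)-f(y)|+|h|\,|f(y)|\bigr).
\end{align*}
Square this and integrate against $|h|^{2H-2}\dd y\,\dd h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Scaling and Gaussian decay give
\begin{equation}\label{eq:gauss}
|\partial_\tau^i\partial_y^jG_\tau(y)|\le C_{i,j}\tau^{-(1+2i+j)/2}e^{-|y|/\sqrt\tau}.
\end{equation}
So $G_\tau(x-\cdot)$ is a constant multiple of a $(\sqrt\tau,x)$-bump, and (i) follows from Lemma~\ref{lem:bump}.

For (ii), let $(\bar t,\bar x)$ be the later of the two points. If $\bar t-s\le4r^2$, apply (i) to each of the two heat kernels, noting that $\tau^{H-1}\le4\kappa_r(\tau)$ for $0<\tau\le4r^2$.

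If $\ell^2:=\bar t-s>4r^2$, integrate the derivative of $G$ along the segment from $z$ to $z'$. On this segment the time argument of $G$ stays in $[\frac34\ell^2,\ell^2]$, and the center stays within $\ell/2$ of $\bar x$. By \eqref{eq:gauss}, $K_{z,z'}(s,\cdot)$ is $Cr/\ell$ times an $(\ell,\bar x)$-bump. Lemma~\ref{lem:bump} then gives the factor $Cr^2\ell^{2H-4}=C\kappa_r(\ell^2)$.

For (iii), recall that $G$ is smooth away from the origin of $\R^2$. Outside any neighborhood of the origin, and for $\tau\le T$, each derivative of $G$ at $(\tau,y)$ is bounded by $Ce^{-|y|}$. The segment from $z$ to $z'$ has length at most $2d(z,z')$, and it stays at a fixed positive distance from the support of $1-\psi$. Hence $(1-\psi(s,\cdot))K_{z,z'}(s,\cdot)$ is $Cd(z,z')$ times a $(1,x)$-bump, and Lemma~\ref{lem:bump} applies.

For (iv), H\"older's inequality and \eqref{eq:w} give, for any measurable $g$,
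$$
\int_\R e^{-2|y|}|g(x+\ell y)|^2\dd y\le Cw(x)^2\Bigl(\int_\R|g(x+\ell y)|^q\lambda(x+\ell y)\dd y\Bigr)^{2/q}
=C\ell^{-2/q}w(x)^2\|g\|_{L^q_\lambda(\R)}^2.
$$
Apply this to $g=f$ and to $g=f(\cdot+\ell h)-f$. The substitution $h\mapsto h/\ell$ in the $h$-integral produces the factor $\ell^{1-2H}$, which is bounded for $\ell\le\sqrt T$.
\end{proof}

\end{document}
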